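\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{{\mathbb I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\e}{{\rm e}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy Production of Tri-partite Quantum Reset Models:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a tri-partite quantum system whose two ends undergo independent
resets, with a weak coupling Hamiltonian shared between the two reservoirs
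according to an affine combination. Haack and Joye proved that the leading order
of the steady state entropy production either is strictly positive for all
combinations but at most one, or vanishes for all of them, and that a single
commutator decides between the two cases. We give a short, self-contained proof
of these results. Once the coupling constant of the state and that of the
reservoir are treated as independent variables, the theorem reduces to Taylor's
formula at a minimum, and no expansion coefficient has to be computed. The proof
also shows that in the degenerate case the entropy production is exactly zero.
\end{abstract}

\section{Introduction}

A small quantum system in contact with several reservoirs is commonly modelled
by a Lindblad equation \cite{L,GKS}, whose generator is a sum of one Lindbladian
per reservoir. The works of Spohn \cite{S} and of Spohn and Lebowitz \cite{SL}
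attach to such a decomposition a non-negative entropy production (EP), see
\cite{JPW} for a review. A steady state with strictly positive EP is out of
equilibrium, and deciding whether this occurs is a basic question about any
model.

In a Quantum Reset Model (QRM), a reservoir acts by replacing the state of a
subsystem by a fixed density matrix at a given rate. Haack and Joye studied in
\cite{HJ21} a chain $A-C-B$ reset at both ends and coupled by a Hamiltonian $gH$.
They showed that, generically, its steady state is unique for small $g\neq0$ and
analytic in $g$. In \cite{HJ24} they assigned the parts $\lambda gH$ and
$(1-\lambda)gH$ of the Hamiltonian to the two reservoirs, and proved that the
steady state EP equals $g^2\sigma^{(2)}(\lambda)+O(g^3)$, where $\sigma^{(2)}$
has at most one zero unless it vanishes identically. This is their main result,
Theorem 7.2, and their Proposition 7.4 tells which alternative holds. Related
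later works are \cite{JP}, on two-time measurements of entropy, and \cite{AJ}, on
reset channels. We know of no proof of the theorem other than the original one.

That proof starts from the spectral perturbation theory of \cite{HJ21}, expands
three steady states and their logarithms, and computes the coefficients of
$\sigma^{(2)}$, whose signs are then discussed case by case. The criterion
requires in addition the explicit inverse of the dissipator and three lemmas on
traces of commutators.

\medskip

In the present paper we prove both results without these computations. The
contribution of reservoir $A$ to the EP involves two coupling constants: $g$ in
the state, and $s=\lambda g$ in the partial Lindbladian. We let them vary
independently. The contribution is then a non-negative analytic function of
$(g,s)$ that vanishes at the origin, so its Taylor series starts with a
non-negative quadratic form. Restricting this form to the line $s=\lambda g$, and
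doing the same for $B$, gives the theorem. Restricting it to the line $s=0$ gives
the criterion. The analyticity of the steady states is proved along the way, by
elementary linear algebra. We thus use no result of \cite{HJ21,HJ24}, and the
only non-elementary input is Spohn's inequality.

Several ingredients have antecedents. Haack and Joye already use the sign of the
EP to discard odd orders in $g$, and they too conclude from the non-negativity of
a quadratic polynomial in $\lambda$. Their proof of the criterion also rests on
the constant terms of the individual polynomials, and on the fact that a reset of
$A$ leaves the marginal on $CB$ unchanged. Taylor's formula at a minimum of the
EP is the classical reason for the positivity of the Onsager matrix in linear
response theory, for which see \cite{SL,JPW}. Finally, the equations we add to the
stationary equation are the usual solvability conditions of degenerate
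perturbation theory \cite{Ka}, familiar for singularly perturbed Markov chains
\cite{AFH}.

\medskip

Section \ref{sec:ep} collects what we need about entropy production, and Section
\ref{sec:model} describes the tri-partite QRM. Section \ref{sec:main} contains
the hypotheses, the results and their proofs. We end with a brief illustration on
three qubits.

\section{Entropy production for sums of Lindbladians}\label{sec:ep}

All Hilbert spaces are finite dimensional. A state is a density matrix, and it is
called faithful if it is positive definite. A Lindbladian $\cL$ is the generator
of a semigroup of completely positive trace preserving (CPTP) maps, and its
steady states are the states in $\Ker\cL$. There is always at least one: for any
state $\rho$, take a limit point of $t^{-1}\int_0^t\e^{u\cL}(\rho)\,du$ as
$t\to\infty$.

Spohn's inequality \cite{S} says that if $\omega$ is any faithful steady state of
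$\cL$, then
\begin{equation}\label{spohn}
\tr\big(\cL(\rho)(\ln\omega-\ln\rho)\big)\geq0
\quad\mbox{for every faithful state }\rho .
\end{equation}
It expresses that the relative entropy of $\e^{t\cL}(\rho)$ with respect to
$\omega$ does not increase with $t$. When $\cL=\sum_j\cL_j$ and each Lindbladian
$\cL_j$ has a unique steady state $\omega_j$, which is faithful, the EP of a
faithful state $\rho$ is
\begin{equation}\label{defep}
\sigma(\rho)=\sum_j\tr\big(\cL_j(\rho)(\ln\omega_j-\ln\rho)\big).
\end{equation}

For the criterion only, we also need a standard inequality of Klein type. For
faithful states $\mu,\nu$, with $\|\cdot\|_2$ the Hilbert--Schmidt norm,
\begin{equation}\label{klein}
\tr\big((\mu-\nu)(\ln\mu-\ln\nu)\big)\geq\|\mu-\nu\|_2^2 .
\end{equation}
Indeed, let $(u_j)$, $(v_k)$ be orthonormal eigenbases of $\mu$, $\nu$, with
eigenvalues $m_j,n_k\in(0,1]$. The left side is
$\sum_{j,k}|\langle u_j|v_k\rangle|^2(m_j-n_k)(\ln m_j-\ln n_k)$, the right side
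is $\sum_{j,k}|\langle u_j|v_k\rangle|^2(m_j-n_k)^2$, and $\ln'\geq1$ on $(0,1]$.

\section{The tri-partite QRM}\label{sec:model}

Let $\cH=\cH_A\otimes\cH_C\otimes\cH_B$ and $H=H^*\in\cB(\cH)$. For
$\#\in\{A,B\}$, fix a state $\tau_\#$ on $\cH_\#$ and a rate $\gamma_\#>0$, and
set
\begin{equation}
E_\#(X)=\tau_\#\otimes\tr_\#X,\qquad \cD_\#=\gamma_\#(E_\#-\id).
\end{equation}
Here $\tr_\#$ is the partial trace over $\cH_\#$, and tensor factors are always
understood to sit in their natural positions. To treat the total and the partial
Lindbladians together, we use an index $K\in\{A,B,AB\}$, with
\[
\tau_{AB}=\tau_A\otimes\tau_B,\qquad
E_{AB}=E_AE_B=\tau_{AB}\otimes\tr_{AB}(\cdot),\qquad \cD_{AB}=\cD_A+\cD_B .
\]
Since the maps $E_\#$ are CPTP, the operators
\begin{equation}
\cL^K_g=\cD_K-ig[H,\cdot\,],\qquad g\in\R,
\end{equation}
are Lindbladians. The generator of the QRM is $\cL_g=\cL_g^{AB}$, and its EP is
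defined by \eqref{defep} for the decomposition
\begin{equation}\label{split}
\cL_g=\cL^A_{\lambda g}+\cL^B_{(1-\lambda)g},\qquad\lambda\in\R\setminus\{0,1\}.
\end{equation}

As $E_A$ and $E_B$ are commuting projectors, $\cD_K$ is diagonalisable and $E_K$
is its spectral projector for the eigenvalue $0$. Hence $\Ker\cD_K$ consists of
the operators $\tau_K\otimes x$, and
\begin{equation}\label{diss}
\tr_K\circ\,\cD_K=0,\qquad R_K\cD_K=\id-E_K,
\end{equation}
where $R_K$ denotes the inverse of $\cD_K$ on $\Ker\tr_K$, extended by zero on
$\Ker\cD_K$. Finally, the self-adjoint operator
$\overline H^K=\tr_K\big(H(\tau_K\otimes\un)\big)
=\tr_K\big((\tau_K\otimes\un)H\big)$ satisfies
\begin{equation}\label{hbar}
\tr_K[H,\tau_K\otimes x]=[\overline H^K,x]\quad\mbox{for all }x.
\end{equation}

\section{Weak coupling regime}\label{sec:main}

We make three assumptions, each for all $K\in\{A,B,AB\}$.

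\medskip
\noindent{\bf Spec}:\\
The eigenvalues of $\overline H^K$ are simple.
\medskip

Let $\Diag_K$ take the diagonal part of a matrix in an eigenbasis of
$\overline H^K$. On the matrices $x$ that are diagonal in this basis, define
\begin{equation}
\Phi_K(x)=\Diag_K\tr_K\big[H,R_K([H,\tau_K\otimes x])\big].
\end{equation}

\noindent{\bf Coup}:\\
The kernel of $\Phi_K$ is one dimensional.

\medskip
\noindent{\bf Pos}:\\
The states $\tau_A,\tau_B$ are faithful, and $\Ker\Phi_K$ contains a faithful
state $r_K$.
\medskip

These are the hypotheses of \cite[Theorem 7.2]{HJ24}, except that we do not ask
the Bohr frequencies of $\overline H^K$ to be distinct. In the notation of that
paper, $\Phi_{AB},\Phi_A,\Phi_B$ are $\Phi_D,\Phi_D^A,\Phi_D^B$, and
$r_{AB},r_A,r_B$ are $\rho_0^C,\rho_0^{CB},\rho_0^{AC}$.

The following description of the steady states is due to Haack and Joye
\cite[Theorem 5.2]{HJ21}. We give a direct proof below.

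\begin{lem}\label{lem:steady}
Assume {\bf Spec}, {\bf Coup} and {\bf Pos}. There are $\varepsilon>0$ and, for
each $K$, a real analytic family of faithful states $\rho_g^K$,
$|g|<\varepsilon$, such that $\rho^K_0=\tau_K\otimes r_K$ and
$\cL^K_g(\rho_g^K)=0$. For $g\neq0$, $\rho_g^K$ is the only steady state of
$\cL_g^K$.
\end{lem}

We write $\rho_g^+=\rho_g^{AB}$ for the steady state of the QRM and
$\rho_0=\tau_A\otimes r_{AB}\otimes\tau_B$ for its value at $g=0$. The main
result is Theorem 7.2 of \cite{HJ24}.

\begin{thm}\label{thm:main}
Assume {\bf Spec}, {\bf Coup} and {\bf Pos}. There is a polynomial $\sigma^{(2)}$
of degree at most two, non-negative on $\R$, such that for every
$\lambda\in\R\setminus\{0,1\}$ and $0<|g|<g_0(\lambda)=\varepsilon/(1+|\lambda|)$,
the EP associated with \eqref{split} satisfies
\begin{equation}\label{expansion}
0\leq\sigma(\rho_g^+)=g^2\sigma^{(2)}(\lambda)+O_\lambda(g^3).
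\end{equation}
Moreover, one of the following holds:\\
i) $\sigma^{(2)}(\lambda)>0$ for all $\lambda\in\R$, with at most one exception
$\lambda_0$;\\
ii) $\sigma^{(2)}\equiv0$ and $\sigma(\rho_g^+)=O_\lambda(g^4)$.
\end{thm}

The next statement contains Proposition 7.4 of \cite{HJ24} and sharpens case ii).

\begin{prop}\label{prop:crit}
Under the same assumptions, $\sigma^{(2)}\equiv0$ if and only if $[H,\rho_0]=0$.
In that case $\sigma(\rho_g^+)=0$ for all $\lambda\in\R\setminus\{0,1\}$ and
$0<|g|<g_0(\lambda)$.
\end{prop}

\begin{rem}
The proof identifies $\sigma^{(2)}$ through two Hessians, which it never
evaluates. Trace formulas for its coefficients, should one need them, are given
in \cite[Proposition 7.7]{HJ24}.
\end{rem}

\begin{proof}[\bf Proof of Lemma \ref{lem:steady}]
Fix $K$ and drop it from the notation, except in $\tr_K$. The kernel of the
Lindbladian degenerates at $g=0$, and we remedy this by adding two equations that
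are redundant for $g\neq0$. With $T(X)=\tr_K[H,X]$, define a linear map on
$\cB(\cH)$ by
\[
M_g(X)=\Big(\cD(X)-ig[H,X],\ \ T(X),\ \ \Diag T\big(R([H,X])\big),\ \ \tr X\Big),
\]
and let $b=(0,0,0,1)$.

For $g\neq0$, every steady state $X$ solves $M_g(X)=b$. Indeed, applying $\tr_K$
and $R$ to $\cD(X)=ig[H,X]$ gives, by \eqref{diss},
\[
T(X)=0,\qquad X-E(X)=ig\,R([H,X]).
\]
By \eqref{hbar}, $T(E(X))=[\overline H,\tr_KX]$ has zero diagonal part. So
$\Diag T$ annihilates $X-E(X)$, and therefore $R([H,X])$.

For $g=0$, the vanishing of the first three components of $M_0(X)$ means,
successively, that $X=\tau\otimes x$, that $x$ commutes with $\overline H$ and is
thus diagonal, and that $\Phi(x)=0$. By {\bf Coup}, this is equivalent to
$X\in\C\,\tau\otimes r$. Hence $M_0$ is injective and $M_0(\tau\otimes r)=b$.

Let $N$ be a left inverse of $M_0$. Then $NM_g$ is affine in $g$ and equals $\id$
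at $g=0$, so
\[
\rho_g=(NM_g)^{-1}Nb
\]
is well defined and analytic for small $|g|$, and equals $\tau\otimes r$ at
$g=0$. It is the only possible solution of $M_g(X)=b$. Since a steady state
exists, for small $g\neq0$ it is unique and equal to $\rho_g$. It is faithful for
small $|g|$ by {\bf Pos} and continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For $\#\in\{A,B\}$ and independent variables $g,s\in(-\varepsilon,\varepsilon)$,
set
\begin{equation}\label{defF}
F_\#(g,s)=\tr\Big(\cL^\#_s(\rho_g^+)\big(\ln\rho^\#_s-\ln\rho_g^+\big)\Big).
\end{equation}
This function is real analytic, by Lemma \ref{lem:steady} and the analyticity of
the logarithm on positive definite matrices. It is non-negative by \eqref{spohn},
and $F_\#(0,0)=0$ because $\cD_\#(\rho_0)=0$. The origin is therefore a minimum,
and Taylor's formula reads
\begin{equation}\label{taylor}
F_\#(g,s)=q_\#(g,s)+O\big((|g|+|s|)^3\big),
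\end{equation}
with $q_\#$ a non-negative quadratic form on $\R^2$. By definition of the EP,
\begin{equation}\label{restrict}
\sigma(\rho_g^+)=F_A(g,\lambda g)+F_B(g,(1-\lambda)g),
\end{equation}
so \eqref{expansion} holds with
\begin{equation}\label{sigma2}
\sigma^{(2)}(\lambda)=q_A(1,\lambda)+q_B(1,1-\lambda).
\end{equation}
This is a non-negative polynomial of degree at most two. Its real zeros are
multiple zeros, so it has at most one, unless it vanishes identically. In the
latter case, the right side of \eqref{restrict} is analytic in $g$, of order
$g^3$, and non-negative for both signs of $g$. It is thus of order $g^4$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:crit}]
If $[H,\rho_0]=0$, then $\rho_0$ is a steady state of every $\cL_g^K$. Uniqueness
gives $\rho_g^+=\rho^A_{\lambda g}=\rho^B_{(1-\lambda)g}=\rho_0$, so that
$\sigma(\rho_g^+)=0$ and $\sigma^{(2)}\equiv0$.

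Conversely, suppose $\sigma^{(2)}\equiv0$. Both non-negative terms of
\eqref{sigma2} vanish identically, so $q_\#(1,0)=0$ and $F_\#(g,0)=O(g^3)$ for
$\#\in\{A,B\}$. Write $\rho=\rho_g^+$. The faithful states $\rho_0^\#$ and
$E_\#(\rho)$ both have the form $\tau_\#\otimes x$, so their logarithms differ by
an operator $\un_\#\otimes y$. By \eqref{diss},
$\tr\big(\cD_\#(\rho)(\un_\#\otimes y)\big)=0$. We may thus replace $\rho_0^\#$
by $E_\#(\rho)$ in $F_\#(g,0)$, and \eqref{klein} yields
\[
F_\#(g,0)=\gamma_\#\tr\Big(\big(E_\#(\rho)-\rho\big)
\big(\ln E_\#(\rho)-\ln\rho\big)\Big)\geq\gamma_\#^{-1}\|\cD_\#(\rho)\|_2^2 .
\]
Hence $\cD_\#(\rho_g^+)=O(|g|^{3/2})$. The stationary equation then gives
\[
i[H,\rho_0]=\lim_{g\to0}i[H,\rho_g^+]
=\lim_{g\to0}\,g^{-1}(\cD_A+\cD_B)(\rho_g^+)=0. \qedhere
\]
\end{proof}

\section{Illustration on three qubits}

We close by recovering a conclusion of \cite[Section 8]{HJ24} without computing
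the steady state. Take $\cH=\C^2\otimes\C^2\otimes\C^2$ and
$\tau_\#={\rm diag}(t_\#,1-t_\#)$ with $0<t_\#<1$. Let $H$ be the sum of a matrix
that is diagonal in the canonical basis and of the hopping terms
\[
J_\alpha\big(|01\rangle\langle10|+|10\rangle\langle01|\big)_{AC}
+J_\beta\big(|01\rangle\langle10|+|10\rangle\langle01|\big)_{CB},
\qquad J_\alpha,J_\beta\in\R\setminus\{0\}.
\]
We suppose the parameters are such that {\bf Spec}, {\bf Coup} and {\bf Pos}
hold.

Since $H$ conserves the number of excitations, it commutes with
$\tau_\#^{\otimes3}$, and uniqueness gives $\rho_s^\#=\tau_\#^{\otimes3}$. By
cyclicity of the trace, the commutator part of $\cL_s^\#$ drops out of
\eqref{defF}. So $F_\#$ does not depend on $s$, and $\sigma^{(2)}$ is a constant.

Next, $\overline H^{AB}$ is diagonal in the canonical basis, so
$r_{AB}={\rm diag}(t_C,1-t_C)$ for some $t_C$. The two hopping terms produce
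matrix elements of $[H,\rho_0]$ that are non-zero multiples of $t_A-t_C$ and of
$t_C-t_B$. If $t_A\neq t_B$, they cannot all vanish, and Proposition
\ref{prop:crit} shows that $\sigma^{(2)}(\lambda)>0$ for every $\lambda$. If
$t_A=t_B$, then $\rho_g^+=\tau_A^{\otimes3}$ by uniqueness, and the EP is zero.

\end{document}
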